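\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand\Ric{\operatorname{Ric}}
\newcommand\inj{\operatorname{inj}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Conservative distances on Riemannian manifolds]{The Mainkar--Schmidt conservative distance problem on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed Riemannian manifold of dimension $n\geq 2$. We prove that an arbitrary map $\phi\colon X\to X$ which preserves one sufficiently small distance is an isometry. How small the distance has to be depends only on $n$ and on lower bounds for the Ricci curvature and the injectivity radius. Mainkar and Schmidt conjectured that every distance below the convexity radius has this property. We disprove their conjecture on every closed manifold of dimension at least three, and also for a complete metric of negative curvature on $\R^n$, $n\geq 3$.
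\end{abstract}

\maketitle

\section{Introduction}

By a theorem of F. S. Beckman and D. A. Quarles from 1953, a map of the Euclidean space $\R^n$, $n\geq2$, into itself is an isometry as soon as it sends pairs of points at distance 1 to pairs at distance 1 (see \cite{BeQu}, and \cite{Be,Ty} for other proofs). The map is not assumed to be continuous, injective or surjective. The same question for normed spaces is known as the Aleksandrov problem. Gy. P. Geh\'er \cite{Ge} solved it for a large class of normed planes. Recently J. Qi, Q. Liu and Y. Li \cite{QLL} completed the planar case, and gave strictly convex counterexamples in every dimension $n\geq4$.

In 2019 M. Mainkar and B. Schmidt \cite{MS} asked whether a self-map of a Riemannian manifold which preserves one small distance has to be an isometry. They conjectured that this is so whenever the manifold is complete, its dimension is at least two, and the distance is smaller than the convexity radius. The conjecture holds for real hyperbolic spaces and for round spheres, by results of Kuz'minykh and Everling (see the references in \cite{MS}). The results which we know for non-constant curvature all need further hypotheses on the map. V. N. Berestovskii \cite{Ber} and P. D. Andreev \cite{An} treated bijections of non-positively curved spaces which preserve a distance in both directions. In \cite{MS} the map is surjective or continuous, and either it preserves two incommensurable distances in both directions, or it preserves one suitable distance in both directions and the manifold is two-point homogeneous or has periodic geodesic flow. It is also shown there that a map which preserves a sequence of distances tending to zero is an isometric immersion.

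Here we show that the question has an affirmative answer on every closed manifold, with no hypothesis on the map. We also show that the conjectured threshold is wrong in every dimension $n\geq3$, and that no fixed fraction of the convexity radius can replace it. The difference between the two results is a lower bound for the curvature.

Our starting point is the key step of \cite{Ge}. There a finite configuration of unit distances, called a probe, prevents two points from having the same image. Since no rotations are available, the probe is produced by a continuity argument. We construct probes which survive every small deformation of the metric, and so can be placed in a manifold without any symmetry. The rest of the proof in \cite{Ge} uses the linear structure. We replace it by a regularity argument and a Liouville type lemma.

\section{Auxiliary definitions and statement of the main results}

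Manifolds are smooth, connected and without boundary, and a closed manifold is a compact one. We write $d$ for the Riemannian distance, $\sec$ for the sectional curvature, and $\inj$ and $\conv$ for the injectivity and convexity radii. We put $S(x)=\{y\colon d(x,y)=1\}$, and call a geodesic segment of length 1 a \emph{unit segment}.

\begin{defi}
A map $\phi\colon X\to Y$ preserves the distance $r>0$ if
\[
x,y\in X,\; d(x,y)=r\quad\Longrightarrow\quad d(\phi(x),\phi(y))=r.
\]
\end{defi}

Our first result is proved in Section \ref{pos_sec}. By a Riemannian covering we mean a covering map which is a smooth local isometry.

\begin{theorem}\label{pos_thm}
For every $n\geq2$ there is an $\varepsilon_n>0$ with the following property. Let $X$ and $Y$ be complete $n$-dimensional Riemannian manifolds, both with $\Ric\geq-R^{-2}$ and $\inj\geq R$, and let $0<r\leq\varepsilon_nR$. Then every map $\phi\colon X\to Y$ which preserves the distance $r$ is a Riemannian covering. In particular, if $X=Y$ is closed or simply connected, then $\phi$ is an isometry.
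\end{theorem}

Every closed manifold satisfies the hypotheses for some $R>0$. For non-compact manifolds, coverings cannot be excluded even if $X=Y$. Indeed, let $M$ be a closed manifold whose fundamental group maps onto the free group $\langle a,b\rangle$, and let $\Gamma$ be the preimage of the subgroup generated by the elements $b^kab^{-k}$, $k\geq0$. Then $\Gamma$ is conjugate to a proper subgroup of itself. Hence $\widetilde M/\Gamma$ has a non-injective Riemannian self-covering, and this map preserves all distances below $\inj M$. So in the non-compact case the conjecture should at least be read with local isometries. Our second result, proved in Section \ref{neg_sec}, shows that it fails in a much stronger sense.

\begin{theorem}\label{neg_thm}
Let $n\geq3$ and $L\geq2$.
\begin{itemize}
\item[(i)] Every closed $n$-dimensional manifold carries a Riemannian metric with $\sec<L^{-2}$, $\inj>2L$ and $\conv\geq L$, for which some self-map with exactly $6n+1$ values preserves the distance 1.
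\item[(ii)] Such a self-map also exists for a complete metric of negative sectional curvature on $\R^n$. In this case $\conv=\infty$.
\end{itemize}
\end{theorem}

Thus the lower curvature bound in Theorem \ref{pos_thm} can be neither omitted nor replaced by an upper bound. Part (ii) also shows that the theorems of Berestovskii and Andreev do not extend to arbitrary maps.

The maps in Theorem \ref{neg_thm} are retractions onto an \emph{equilateral set}, that is, a set whose points have equal mutual distances. The counterexamples of \cite{QLL} for norms are of the same kind, and they rest on the sparseness of the unit distance graph of a typical norm \cite{ABS,ABD}. Colourings are also used in \cite[Example 3]{MS}, for a target of higher dimension. Equilateral sets in a normed space have size bounded in terms of the dimension. The main new point in our construction is that no such bound holds in negative curvature, already in dimension three.

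We now define probes. A \emph{framework} is a finite connected graph $(V,E)$ together with a map $p\colon V\to\R^n$ which takes different values at adjacent vertices. It is a \emph{unit framework} if all edges have length 1. A \emph{stress} is a function $\omega\colon E\to\R$, and its \emph{force} at a vertex $u$ is $\sum_{uv\in E}\omega(uv)(p(u)-p(v))$.

\begin{defi}
A framework is stable over $W\subseteq V$ if zero is the only stress whose forces vanish on $V\setminus W$. It is stable if this holds for $W=\emptyset$. A $t$-link is a stable unit framework with two marked vertices, called terminals, at distance $t>0$. It is a $t$-probe if the terminals are at distance $t$ in every unit framework with the same graph.
\end{defi}

Stability over $W$ means that the edge lengths, as a function of the positions of the vertices in $V\setminus W$, have a surjective derivative. The forces of a stress have zero sum and zero total moment. In particular, a stable framework is stable over each single vertex. The seven-point configuration of \cite{Ge}, which is the Moser spindle, is a $\sqrt3$-probe in the Euclidean plane.

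\section{Proof of the first main result}\label{pos_sec}

The first lemma is Euclidean. Its configurations are variants of the classical ones from \cite{BeQu,Be,Ty}; what matters for us is that they are stable. To \emph{substitute} a link for an edge of the same length means to delete the edge and to attach a congruent copy of the link by its terminals. All other vertices of the copy are regarded as new.

\begin{lem}\label{probe_lem}
Let $n\geq2$.
\begin{itemize}
\item[(i)] If links are substituted for all edges of a framework which is stable over $W$, then the resulting unit framework is stable over $W$.
\item[(ii)] The set $P$ of those $t$ for which a $t$-probe exists contains arbitrarily small and arbitrarily large numbers.
\end{itemize}
\end{lem}

\begin{proof}
(i): Take a stress whose forces vanish outside $W$. Its restriction to one link has non-zero forces at most at the two terminals. These forces are opposite and parallel to the replaced edge, so they are the forces of a stress on that edge. We obtain a stress of the original framework whose forces vanish outside $W$, and it must be zero. Hence the restriction to each link has no forces at all, and it vanishes because the link is stable.

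(ii): A single edge shows that $1\in P$. Dilating a $t$-probe by $s$ and substituting $s$-probes, we see that $P$ is closed under multiplication. We also note that a non-collinear closed polygon is stable, and that a non-collinear polygonal path is stable over its endpoints. Indeed, in both cases the vector $\omega(uv)(p(u)-p(v))$ is the same for all consecutively oriented edges.

Suppose that all edge lengths of a non-degenerate $n$-simplex belong to $P$, and let $\ell$ be twice one of its altitudes. Add the mirror image of the apex in the corresponding facet. The resulting bipyramid is stable, since the edges at each apex are linearly independent and the common facet is a simplex. Substituting probes, we get an $\ell$-link whose terminals are at distance $0$ or $\ell$ in every unit framework with the same graph. The value $0$ can be excluded in two cases.
\begin{itemize}
\item[(a)] If $\ell>1/2$ and $\ell\neq1$, then $\ell\in P$. Substitute our link for the two equal sides of a triangle with sides $\ell,\ell,1$. If one of the links collapsed, the third side would have length $0$ or $\ell$.
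\item[(b)] If $T\in P$, $T>\ell$ and $T/\ell\notin\Z$, then $\ell\in P$. Take a non-collinear closed polygon with one side $T$ and $m=\lceil T/\ell\rceil$ sides $\ell$, and substitute a $T$-probe and $m$ copies of our link. If one of the links collapsed, we would have $T\leq(m-1)\ell$.
\end{itemize}

The regular unit simplex and (a) give $D=\sqrt{2+2/n}\in P$, and the powers of $D$ are unbounded. It remains to find one element of $P$ below 1. If $n\geq3$, take a simplex with a regular base of side $D$ and with lateral edges 1. The base has circumradius $\sqrt{1-n^{-2}}$, so $\ell=2/n$. As $D^4/\ell=2n+4+2/n$ is not an integer, (b) applies. If $n=2$, then (a) applied to the triangle with sides $\sqrt3,\sqrt3,1$ gives $\sqrt{11/3}\in P$. Applied to the triangle with sides $1,1,\sqrt{11/3}$, it gives $1/\sqrt3\in P$.
\end{proof}

We prove Theorem \ref{pos_thm} by contradiction. If it fails, then after rescaling we have numbers $\epsilon_k\to0$, complete $n$-manifolds $X_k,Y_k$ with $\Ric\geq-\epsilon_k^2$ and $\inj\geq1/\epsilon_k$, and maps $\phi_k\colon X_k\to Y_k$ which preserve the distance 1 and are not Riemannian coverings. We fix such a sequence for the rest of this section and omit the index. All statements are meant for large $k$, and $o(1)$ denotes a quantity which tends to zero as $k\to\infty$. Points, directions and charts may depend on $k$, so the estimates are uniform in them as long as the coordinates stay bounded. In a chart, $|\cdot|$ is the Euclidean norm and $B_L$ is the open Euclidean ball of radius $L$ about $0$.

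\begin{lem}\label{chart_lem}
Every point of $X$ or $Y$ is the origin of a chart which contains any prescribed ball $B_L$, and in which the following hold.
\begin{itemize}
\item[(i)] $g_{ij}=\delta_{ij}+o(1)$ and $d(x,y)=(1+o(1))|x-y|$.
\item[(ii)] The velocity of a unit segment from $x$ to $y$ is $y-x+o(1)$ at each of its points.
\item[(iii)] If $|a-b|=1$, $x,x'=a+o(1)$ and $y,y'=b+o(1)$, then
\begin{equation}\label{var_eq}
d(x',y')-d(x,y)=\langle (y'-y)-(x'-x),\,b-a\rangle+o(1)\big(|x'-x|+|y'-y|\big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
We use the theorem of Anderson and Cheeger (\cite{AC}, see also \cite[Theorem 1.2]{He}). For every $\Theta>1$ there is a $c=c(n,\Theta)>0$ such that, in a complete $n$-manifold with $\Ric\geq-1$ and $\inj\geq1$, every ball of radius $c$ carries harmonic coordinates with $\Theta^{-1}(\delta_{ij})\leq (g_{ij})\leq\Theta(\delta_{ij})$, in which the $\frac12$-H\"older seminorms of the $g_{ij}$ are at most $(\Theta-1)c^{-1/2}$. We rescale, and let $\Theta\to1$ so slowly that $c/\epsilon_k\to\infty$. This gives harmonic charts which satisfy (i), with uniformly H\"older continuous $g_{ij}$.

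Put $d_y=d(\cdot,y)$, and let $1/5\leq d(x,y)\leq4$. The Laplacian comparison theorem bounds $\Delta d_y(x)$ from above. Prolong the geodesic from $y$ to $x$ by 1, to a point $q$. Then $d_y+d_q$ has a minimum at $x$, so $\Delta d_y(x)\geq-\Delta d_q(x)$ is bounded from below as well. In harmonic coordinates $\Delta=g^{ij}\partial_i\partial_j$. Hence the interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT}, with $p=2n$, bounds the $C^{1,1/2}$ norm of $d_y$ on the annulus $1/3\leq|x-y|\leq3$. Together with (i) and the Arzel\`a--Ascoli theorem, this shows that on the annulus
\[
\nabla d_y(x)=\frac{x-y}{|x-y|}+o(1).
\]
Now (iii) follows from the mean value theorem. By (i), the point with parameter $t$ on a unit segment from $x$ to $y$ is $x+t(y-x)+o(1)$. The velocity there is, up to sign, the gradient of the distance from the farther endpoint. This gives (ii).
\end{proof}

We use only such charts, and we may compose them with orthogonal maps. Next we place the probes in $X$. The role of the intermediate value theorem in \cite[Lemma 4]{Ge} is taken by Brouwer's theorem, as in the work of Brass \cite{Br} and Dekster \cite{De} on equilateral sets.

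\begin{lem}\label{near_lem}
\begin{itemize}
\item[(i)] Let $(V,E,p)$ be a congruent copy of a fixed unit framework which is stable over $W$. In a chart of $X$, let points $x_w=p(w)+o(1)$ be given for $w\in W$. Then there are points $x_v=p(v)+o(1)$, $v\in V\setminus W$, such that $d(x_u,x_v)=1$ for all $uv\in E$.
\item[(ii)] There is a positive $\tau=o(1)$ such that $|d(\phi(x),\phi(y))-d(x,y)|\leq\tau$ whenever $d(x,y)\leq20$.
\end{itemize}
\end{lem}

\begin{proof}
(i): By the implicit function theorem there are frameworks $p_\zeta$, depending continuously on small $\zeta\in\R^E$, such that $p_0=p$, $p_\zeta=p$ on $W$, and each edge $e$ has length $1+\zeta_e$. Put the vertices $w\in W$ at $x_w$, and the other vertices $v$ at $p_\zeta(v)$. The Riemannian length of $e$ is then $1+\zeta_e+\rho_e(\zeta)$, where $\rho$ is continuous and $\theta:=\sup|\rho|=o(1)$. The map $-\rho$ has a fixed point in the closed ball of radius $\theta$, and this point gives the required positions.

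(ii): It is enough to show that $d(x,y)\to t$ implies $d(\phi(x),\phi(y))\to t$. First note that if the vertices of a fixed $s$-probe are placed in $X$ with all edges of length 1, then the images of the terminals are at distance $s+o(1)$. Indeed, in a chart of $Y$ centred at one of these images, every subsequential limit of the image configuration is a Euclidean unit framework with the same graph.

Take a chart with $x=0$ and $y=te_1+o(1)$. For $s\in P$, join $0$ to $te_1$ by a non-collinear path with $\lfloor t/s\rfloor+3$ edges of length $s$, and substitute $s$-probes. This framework is stable over the endpoints of the path. By (i) we get $\limsup d(\phi(x),\phi(y))\leq t+3s$. Since $s$ can be arbitrarily small, the upper limit is at most $t$.

Now choose $T\in P$, $T>t$, and apply (i) to a $T$-probe with terminals $0$ and $Te_1$, keeping the first terminal at $x$. We get a point $z=Te_1+o(1)$ with $d(\phi(x),\phi(z))\to T$. By the previous paragraph, $\limsup d(\phi(y),\phi(z))\leq T-t$. Therefore $\liminf d(\phi(x),\phi(y))\geq t$.
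\end{proof}

In charts centred at a point of $X$ and at its image, Lemma \ref{near_lem} gives $\langle\phi(x),\phi(y)\rangle=\langle x,y\rangle+o(1)$ on $B_5$. After an orthogonal change of the second chart we therefore have
\begin{equation}\label{adapt_eq}
\phi(0)=0,\qquad \phi(x)=x+o(1)\quad(x\in B_5).
\end{equation}
We call such charts \emph{adapted}. The next lemma uses a lever which magnifies small displacements in $X$ and in $Y$ by the same factor.

\begin{lem}\label{cont_lem}
The map $\phi$ is continuous, and $\phi(x)\neq\phi(x')$ whenever $0<d(x,x')\leq20$. Moreover, $\phi(S(x))=S(\phi(x))$ for every $x\in X$.
\end{lem}

\begin{proof}
Let $d(x,x')\leq\tau$, take adapted charts at $x=0$, and let $v$ be any unit vector. We claim that there are points $z,z'$ with
\begin{equation}\label{lever_eq}
\begin{aligned}
|z'-z|&=4|\langle x',v\rangle|+o(1)|x'|,\\
|\phi(z')-\phi(z)|&=4|\langle \phi(x'),v\rangle|+o(1)|\phi(x')|.
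\end{aligned}
\end{equation}
Choose an orthonormal basis $u_1,\dots,u_{n-1},e$ with $v=\frac{\sqrt{15}}4u_1+\frac14e$. Let $z$ be the endpoint of the unit segment from $0$ in the direction $v$, and let $a_i$ be the endpoint of the unit segment from $z$ in the direction $u_i$. Then $z=v+o(1)$ and $a_i=v+u_i+o(1)$. The star with centre $v$ and leaves $0,v+u_1,\dots,v+u_{n-1}$ is stable over its leaves. So there is a point $z'=v+o(1)$ at distance 1 from $x'$ and from every $a_i$. By \eqref{var_eq},
\[
\langle z'-z,u_i\rangle=o(1)|z'-z|,\qquad \langle z'-z,v\rangle=\langle x',v\rangle+o(1)\big(|z'-z|+|x'|\big),
\]
which gives the first line of \eqref{lever_eq}. The images satisfy the same distance equations, and by \eqref{adapt_eq} they have the same coordinates up to $o(1)$. This gives the second line.

Let $s$ be the supremum of $d(x,x')$ over all pairs with $d(x,x')\leq20$ and $\phi(x)=\phi(x')$. Then $s\leq\tau$. If $s>0$, apply \eqref{lever_eq} to such a pair with $d(x,x')>s/2$, and with $v=x'/|x'|$. We get $\phi(z)=\phi(z')$ and $s<d(z,z')\leq20$, a contradiction. Hence $s=0$.

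Put $\mu(t)=\sup\{d(\phi(x),\phi(x'))\colon d(x,x')\leq t\}$, which is finite for $t\leq20$. Taking $v$ parallel to $\phi(x')$ in \eqref{lever_eq}, we get $3\mu(t)\leq\mu(5t)$ for $t\leq\tau$. Thus $\mu(t)\to0$ as $t\to0$, and $\phi$ is continuous.

Finally, $\phi\colon S(x)\to S(\phi(x))$ is a continuous injection between spheres of dimension $n-1\geq1$. It is onto by invariance of domain.
\end{proof}

\begin{lem}\label{nb_lem}
In a chart of $X$, let $0<|x'-x|=o(1)$, and let $v$ be a unit vector orthogonal to $x'-x$. Then $S(x)\cap S(x')$ contains a point $z=x+v+o(1)$.
\end{lem}

\begin{proof}
Put $u=(x'-x)/|x'-x|$, and let $z(\theta)$ be the endpoint of the unit segment from $x$ in the direction $v\cos\theta+u\sin\theta$. By \eqref{var_eq}, we have $d(x',z(\theta))-1=-|x'-x|(\sin\theta+o(1))$. This continuous function has a zero at some $\theta=o(1)$.
\end{proof}

We turn to differentiability. The passage below from almost every point to every point is in the spirit of the regularity theory of functional equations \cite{Ja}.

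\begin{lem}\label{diff_lem}
The map $\phi$ is differentiable everywhere. In adapted charts, its derivative $A_y$ at $y$ satisfies $A_y=I+o(1)$ for $y\in B_2$. Moreover, if a unit segment from $x$ to $y$ has initial velocity $v$ and final velocity $w$, then
\begin{equation}\label{inv_eq}
|(A_x^*)^{-1}v|_g=|(A_y^*)^{-1}w|_g,
\end{equation}
where the adjoints and the norms are Riemannian.
\end{lem}

\begin{proof}
We first show that in adapted charts
\begin{equation}\label{par_eq}
\frac{\phi(x')-\phi(x)}{|\phi(x')-\phi(x)|}=\frac{x'-x}{|x'-x|}+o(1)\qquad(x,x'\in B_3,\ x\neq x').
\end{equation}
If $|x'-x|$ is bounded away from zero, this follows from \eqref{adapt_eq}. If $|x'-x|=o(1)$, take $v$ and $z$ as in Lemma \ref{nb_lem}. Since $\phi(z)$ is at distance 1 from both $\phi(x)$ and $\phi(x')$, formula \eqref{var_eq} gives
\[
\langle\phi(x')-\phi(x),v\rangle=o(1)|\phi(x')-\phi(x)|.
\]
This holds for all unit vectors $v$ orthogonal to $x'-x$, so \eqref{par_eq} is true up to sign. The sign is constant, because $\phi$ is continuous and the set of pairs of distinct points of $B_3$ is connected. It is positive for distant pairs, and \eqref{par_eq} follows.

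In particular, $\langle\phi(x')-\phi(x),x'-x\rangle\geq0$ on $B_3$. A map of an open ball into $\R^n$ with this monotonicity property is differentiable almost everywhere, by Mignot's theorem \cite{Mi} (see also \cite[Theorem 3.2]{AA}). So the set $N\subseteq X$ where $\phi$ is not differentiable is a null set.

Suppose that $S(x)\setminus N$ is dense in $S(x)$. We claim that $x\notin N$. In adapted charts at $x$, choose points $y_i=e_i+o(1)$ in $S(x)\setminus N$, for $i=1,\dots,n$. Extend them to smooth functions $y_i(x')\in S(x')$ of $x'$ near $x$. By the implicit function theorem, near $(\phi(x),\phi(y_1),\dots,\phi(y_n))$ the equations $d(q,q_i)=1$ determine $q$ as a smooth function $G(q_1,\dots,q_n)$. As $\phi$ is continuous,
\[
\phi(x')=G\big(\phi(y_1(x')),\dots,\phi(y_n(x'))\big)
\]
for $x'$ near $x$, and the chain rule proves the claim.

Now let $x$ be arbitrary, and consider the manifold of pairs $(y,z)$ with $y\in S(x)$ and $z\in S(y)$. The map $(y,z)\mapsto z$ is a submersion wherever the segments from $y$ to $x$ and to $z$ have independent directions. This excludes only two points $z$ for each $y$. Hence the preimage of $N$ is a null set. By Fubini's theorem, $S(y)\setminus N$ is dense in $S(y)$ for almost every $y\in S(x)$. Applying the claim first to these points $y$ and then to $x$, we get $x\notin N$.

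By \eqref{par_eq}, we have $A_y\xi=|A_y\xi|(\xi+o(1))$ for all $y\in B_3$ and all unit vectors $\xi$. Taking $\xi=e_i$ and $\xi=(e_i+e_j)/\sqrt2$, we obtain
\begin{equation}\label{conf_eq}
A_y=\|A_y\|(I+o(1)).
\end{equation}
Let $x,y,v,w$ be as in the statement, and let $v',w'$ be the initial and final velocities of the unit segment from $\phi(x)$ to $\phi(y)$. The tangent space of the hypersurface $\{d=1\}\subseteq X\times X$ at $(x,y)$ is the kernel of the functional $(\xi,\zeta)\mapsto\langle w,\zeta\rangle_g-\langle v,\xi\rangle_g$. On this hypersurface $d(\phi(\cdot),\phi(\cdot))$ is constant. Hence $\langle w',A_y\zeta\rangle_g-\langle v',A_x\xi\rangle_g$ is a multiple of that functional, that is,
\begin{equation}\label{mult_eq}
A_x^*v'=\lambda v,\qquad A_y^*w'=\lambda w
\end{equation}
for some $\lambda\in\R$. By \eqref{conf_eq}, this implies $\|A_y\|=(1+o(1))\|A_x\|$.

Two points at distance at most 2 have a common neighbour at distance 1, by the intermediate value theorem on the unit sphere about one of them. So two points at distance at most 3 are joined by at most three unit segments. Consequently $A_y=\|A_0\|(I+o(1))$ on $B_2$. The mean value inequality gives $\phi(e_1)=\|A_0\|(e_1+o(1))$, and thus $\|A_0\|=1+o(1)$ by \eqref{adapt_eq}. In particular, the derivative is invertible everywhere. By \eqref{mult_eq}, both sides of \eqref{inv_eq} equal $1/|\lambda|$.
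\end{proof}

Our last lemma is of Liouville type. The field $h$ in it is not assumed to have any regularity.

\begin{lem}\label{liou_lem}
Let $h_x$ be a quadratic form on $T_xX$ for each $x\in X$, with $|h_x(\xi)|\leq|\xi|_g^2$. Assume that $h_x(v)=h_y(w)$ for every unit segment from $x$ to $y$ with initial velocity $v$ and final velocity $w$. Then in any chart as in Lemma \ref{chart_lem}, the matrices of these forms satisfy $h_y=h_0+o(1)$ for $y\in B_2$.
\end{lem}

\begin{proof}
We first show that $|x'-x|=o(1)$ implies $h_{x'}=h_x+o(1)$. Fix orthonormal vectors $u,v$, and put $x''=x+tu$, where $0<t=o(1)$ and $|x'-x|/t=o(1)$. Let $z\in S(x)\cap S(x'')$ be the point given by Lemma \ref{nb_lem}. By the hypothesis and Lemma \ref{chart_lem}(ii), both $h_x(v)$ and $h_{x''}(v)$ equal $h_z(v)+o(1)$. Some unit vector $v+o(1)$ is orthogonal to $x''-x'$, so in the same way $h_{x'}(v)=h_{x''}(v)+o(1)$. As $v$ was arbitrary, the assertion follows.

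By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which $h$ converges locally uniformly to a bounded continuous field $H$ of quadratic forms on $\R^n$. It suffices to show that $H$ is constant. By Lemma \ref{chart_lem}(ii), we have $H_{x+v}(v)=H_x(v)$ for all $x$ and all unit vectors $v$. So the distributional Fourier transform satisfies
\[
(e^{i\langle\xi,v\rangle}-1)\widehat H(v)=0.
\]
For $\xi_0\neq0$, the unit vectors $v$ with $\langle\xi_0,v\rangle\notin2\pi\Z$ are dense in the sphere, and a quadratic form is determined by its values on finitely many of them. Hence $\widehat H$ vanishes near $\xi_0$. Thus $\widehat H$ is supported at the origin, and $H$ is a bounded polynomial, that is, a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos_thm}]
By Lemma \ref{cont_lem} and invariance of domain, $\phi$ is a local homeomorphism. By Lemma \ref{diff_lem}, it and its local inverses are differentiable everywhere, with bounded derivatives. Put
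\[
h_x(\xi)=|(A_x^*)^{-1}\xi|_g^2-|\xi|_g^2,\qquad \delta=\sup\{|h_x(\xi)|\colon x\in X,\ |\xi|_g=1\}.
\]
Then $\delta=o(1)$. Since $h_x$ is the quadratic form of $(A_x^*A_x)^{-1}-I$, we have
\begin{equation}\label{len_eq}
|A_x\xi|_g^2=|\xi|_g^2-h_x(\xi)+O(\delta^2)|\xi|_g^2.
\end{equation}
If $\delta=0$, then $\phi$ preserves distances locally, so it is a smooth local isometry by the Myers--Steenrod theorem. As $X$ is complete, $\phi$ is then a Riemannian covering, contrary to our assumption. Hence $\delta>0$.

Choose $x\in X$ and a unit tangent vector $v$ at $x$ with $|h_x(v)|>\delta/2$, and take adapted charts at $x$. By \eqref{inv_eq}, Lemma \ref{liou_lem} applies to $h/\delta$. Together with \eqref{len_eq}, it yields
\begin{equation}\label{final_eq}
|A_y\xi|_g^2=|\xi|_g^2-h_x(v)+o(1)\delta\qquad(y\in B_2,\ \xi=v+o(1)).
\end{equation}
If $h_x(v)>\delta/2$, then \eqref{final_eq} shows that the image of the unit segment from $x$ in the direction $v$ has length less than 1. This is impossible, as its endpoints are at distance 1.

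If $h_x(v)<-\delta/2$, let $\gamma$ be the unit segment in $Y$ which starts from $\phi(x)$ in the coordinate direction $v$. It lies in $B_{3/2}$, and $B_{3/2}\subseteq\phi(B_2)$ by \eqref{adapt_eq} and Brouwer's theorem. So $\gamma=\phi\circ c$ for a differentiable curve $c$ in $B_2$ with $c(0)=x$ and $c'=v+o(1)$. By \eqref{final_eq}, we have $|c'|_g^2\leq1-\delta/4$, and hence $d(x,c(1))<1$. But $\gamma(1)\in S(\phi(x))$ also has a preimage in $S(x)$, which contradicts Lemma \ref{cont_lem}.

This proves the first assertion. A Riemannian self-covering of a closed manifold has one sheet by comparison of volumes, and every covering of a simply connected manifold has one sheet. The second assertion follows.
\end{proof}

\section{Proof of the second main result}\label{neg_sec}

We first construct large equilateral sets in negative curvature. Geodesics between different pairs of points will pass a common axis at different places, and the following lemma lets us adjust their lengths separately.

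\begin{lem}\label{convex_lem}
Let $N\geq2$ and $K>0$. There are numbers $m_{ij}$ $(1\leq i<j\leq N)$ and, for each $t=(t_{ij})\in[-K,K]^{\binom N2}$, smooth convex functions $b_1,\dots,b_N\colon\R\to\R$ with $|b_i'|\leq1/2$, such that for all $i<j$
\[
b_i+b_j\geq t_{ij}-1\quad\text{on }\R,\qquad b_i(m_{ij})+b_j(m_{ij})\leq t_{ij}+1.
\]
The functions $b_i$ and their derivatives depend continuously on $t$.
\end{lem}

\begin{proof}
Put $\tau_j=1+j/N$ and $\Lambda=16N+10$, and consider the affine functions $T_j(y)=5-y^2+(y-\tau_j)^2$. For $i<j$ define
\[
L_{ji}(x)=\Lambda^{-i}T_j(x-4i),\qquad L_{ij}=-L_{ji},\qquad m_{ij}=4i+\tau_j.
\]
We have $T_l(y)\leq-1$ for $y\geq5$, and $0<T_l(y)<\Lambda$ for $-4N\leq y\leq0$. Therefore, at the point $m_{ij}$,
\begin{gather*}
\Lambda^{-i}\leq L_{ji}\leq4\Lambda^{-i},\qquad L_{li}>L_{ji}\quad(l>i,\ l\neq j),\\
L_{lk}<-4\Lambda^{-i}\quad(k<i,\ k<l),\qquad 0<L_{lk}<\Lambda^{-i}\quad(i<k<l).
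\end{gather*}
It follows that
\[
L_{ij}(m_{ij})>L_{ik}(m_{ij}),\qquad L_{ji}(m_{ij})>L_{jk}(m_{ij})\qquad(k\neq i,j).
\]
Multiply all the functions by a large constant, so that these inequalities hold with a margin greater than $K$. Then dilate the variable, and the points $m_{ij}$ with it, so that all slopes lie in $[-1/2,1/2]$. With $t_{ji}=t_{ij}$, set $\beta_i=\max_{j\neq i}(L_{ij}+t_{ij}/2)$. Then $\beta_i+\beta_j\geq t_{ij}$, with equality at $m_{ij}$. Let $b_i$ be the convolution of $\beta_i$ with a fixed smooth probability density supported in $[-1,1]$. Since $|b_i-\beta_i|\leq1/2$, these functions are as required.
\end{proof}

\begin{lem}\label{equi_lem}
For all $n\geq3$ and $N\geq2$, there is a complete metric of negative sectional curvature on $\R^n$ which has an equilateral set of $N$ points.
\end{lem}

\begin{proof}
Let $(H,g_H)$ be the hyperbolic space of dimension $n-1\geq2$, and let $\gamma_1,\dots,\gamma_N$ be distinct unit speed rays from a point $o$. Let $H_i$ be the closed half-space which does not contain $o$ and whose boundary is orthogonal to $\gamma_i$ at $\gamma_i(c)$. We fix $c$ so large that the $H_i$ are pairwise disjoint and $H_i$ misses $\gamma_j$ for $j\neq i$. The signed distance $s_i$ from $\partial H_i$, taken positive in $H_i$, satisfies $\Hess s_i=\tanh(s_i)(g_H-ds_i^2)$. Choose a smooth convex function $\chi$ with $\chi(s)=0$ for $s\leq0$ and $\chi(s)=s-1$ for $s\geq2$, and put $u_i=\chi\circ s_i$. The function $u_i$ is smooth, non-negative, convex and 1-Lipschitz, and it vanishes outside $H_i$. With $C=c+1$ we have
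\begin{equation}\label{ray_eq}
\rho-C\leq u_i(\gamma_i(\rho))\leq\rho\qquad(\rho\geq0).
\end{equation}

Apply Lemma \ref{convex_lem} with $K=2C+4$. The plane curve
\[
\Gamma_i(x)=\Big(\int_0^x\sqrt{1-b_i'^2},\ b_i(x)\Big)
\]
has unit speed, and it is the graph of a convex function on $\R$. Let $\kappa_i(x)\geq0$ be its curvature, $\nu_i(x)$ its downward unit normal, and $\Omega_i$ the closed region below it. The map $\Phi_i(\rho,x)=\Gamma_i(x)+\rho\nu_i(x)$ is a diffeomorphism of $[0,\infty)\times\R$ onto $\Omega_i$, and it pulls the Euclidean metric back to $d\rho^2+(1+\kappa_i\rho)^2dx^2$.

For $\eta\geq0$, consider the following metric on $H\times\R$:
\[
g_t=g_H+w^2dx^2,\qquad w(p,x)=1+\sum_i\kappa_i(x)u_i(p)+\eta\cosh d_H(o,p).
\]
It is complete, since $w\geq1$. The slices $H\times\{x\}$ are totally geodesic. Every tangent plane has a basis $\xi$, $\zeta\cos\theta+w^{-1}\partial_x\sin\theta$, where $\xi,\zeta$ are orthonormal and tangent to $H$, and the curvature of this plane is
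\[
-\cos^2\theta-w^{-1}\Hess_Hw(\xi,\xi)\sin^2\theta.
\]
This is negative if $\eta>0$.

Let $q=(0,-R)$. If $R$ is large, then for all $t$ and all $i<j$ the point $q$ lies below the tangent line of $\Gamma_l$ at $m_{ij}$, and
\[
|q-\Gamma_l(m_{ij})|\leq R+b_l(m_{ij})+1\qquad(l=i,j).
\]
Fix such an $R$, write $q=\Phi_i(\rho_i,x_i)$, and put $P_i=(\gamma_i(\rho_i),x_i)$. We claim that for a sufficiently small $\eta>0$, independent of $t$,
\begin{equation}\label{dist_eq}
|d_t(P_i,P_j)-2R-t_{ij}|\leq K\qquad(i<j).
\end{equation}

The segment from $q$ to $\Gamma_i(m_{ij})$ lies in $\Omega_i$. Apply $\Phi_i^{-1}$ to it, and then the map $(\rho,x)\mapsto(\gamma_i(\rho),x)$. By \eqref{ray_eq}, for $\eta=0$ this does not increase its length. We obtain a path from $P_i$ to $(o,m_{ij})$, and similarly one from $P_j$ to $(o,m_{ij})$. Their total length is at most $2R+t_{ij}+3$. These paths lie in a compact set which is independent of $t$, so for small $\eta>0$ the total length is at most $2R+t_{ij}+4$.

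For the lower bound, note that $\Psi_i(p,x)=\Phi_i(u_i(p),x)$ is a 1-Lipschitz map of $(H\times\R,g_t)$ into the plane, and that $|\Psi_i(P_i)-q|\leq C$ by \eqref{ray_eq}. The open sets $\{u_i>0\}$ and $\{u_j>0\}$ are disjoint, $P_j$ is not in the first, and $P_i$ is not in the second. So every path from $P_i$ to $P_j$ contains a point $(p,x)$ with $u_i(p)=u_j(p)=0$. At this point $\Psi_i=\Gamma_i(x)$ and $\Psi_j=\Gamma_j(x)$. The length of the path is therefore at least
\[
(R+b_i(x)-C)+(R+b_j(x)-C)\geq2R+t_{ij}-1-2C.
\]
This proves \eqref{dist_eq}.

By \eqref{dist_eq}, the continuous map $t\mapsto\big(2R+t_{ij}-d_t(P_i,P_j)\big)_{i<j}$ sends the cube $[-K,K]^{\binom N2}$ into itself. At a fixed point, all the distances $d_t(P_i,P_j)$ equal $2R$.
\end{proof}

A warping argument of a standard kind transfers this example to closed manifolds.

\begin{lem}\label{close_lem}
Let $n\geq3$ and $L\geq2$, let $g$ be a complete metric of negative curvature on $\R^n$, and let $B$ be a closed ball of radius 2 for $g$. Every closed $n$-manifold $M$ carries a metric with $\sec<L^{-2}$ and $\inj>2L$ which contains an isometric copy of $B$.
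\end{lem}

\begin{proof}
Put $\lambda=L^{-2}/2$, and write $g=d\rho^2+g_\rho$ in polar coordinates about the centre of $B$. Let $k_\rho$ be a smooth family of metrics on the sphere which equals $g_\rho$ for $\rho\leq3$ and is the standard metric for $\rho\geq4$. Denote by $\hat K$ the sectional curvature of $d\rho^2+k_\rho$, and by $S=\frac12\partial_\rho k_\rho$ the second fundamental form of its spheres. For $\rho\leq3$ we have $\hat K<0$ and $S>0$.

Consider $\tilde g=d\rho^2+e^{2F(\rho)}k_\rho$, where $F\geq0$. Let $\xi,\zeta$ be $k_\rho$-orthonormal. By the Gauss, Codazzi and Riccati equations, the $\tilde g$-curvature of the plane spanned by $\xi$ and $e^{-F}\zeta\cos\theta+\partial_\rho\sin\theta$ is
\begin{multline*}
\hat K+O(1-e^{-F})-F'^2-F''\sin^2\theta\\
-F'\Big(\big(S(\xi,\xi)+S(\zeta,\zeta)\big)\cos^2\theta+2S(\xi,\xi)\sin^2\theta\Big).
\end{multline*}
Here $\hat K$ is taken on the plane which corresponds to $F=0$, and for $2\leq\rho\leq4$ the implied constant does not depend on $F$. On $[0,4]$ we let $F$ be smooth and convex, with $F=0$ on $[0,2]$ and $F'=A$ on $[2+\eta,4]$, where $0<\eta<1$. If $A>1$ is large, independently of $\eta$, then for $2+\eta\leq\rho\leq4$ the curvature is negative and the spheres are strictly convex. For $2\leq\rho\leq2+\eta$ the spheres are strictly convex and the curvature is at most $O(A\eta)$. This is at most $\lambda$ if $\eta$ is small.

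At $\rho=4$ the function $\sigma=e^F$ satisfies $\sigma\geq1$ and $\sigma'>1$. Continue it smoothly so that $\sigma'\geq1$, $\sigma''\geq-\lambda$, and $\sigma'=1$ for large $\rho$. For $\rho\geq4$ the sectional curvatures lie between $-\sigma''/\sigma$ and $(1-\sigma'^2)/\sigma^2$, so they are at most $\lambda$. Thus $\tilde g$ agrees with $g$ on $B$, it has $\sec\leq\lambda$, and outside a compact ball it is isometric to the exterior of a Euclidean ball of some radius $R_0$. It has no closed geodesics, because all spheres $\rho=\text{const}$ are strictly convex.

Give $M$ a metric which contains a Euclidean ball. Dilate it so that $\sec\leq\lambda$, all closed geodesics are longer than $5L$, and the Euclidean ball has radius greater than $R_0+5L$. Replace the concentric ball of radius $R_0$ by the compact ball of $\tilde g$ mentioned above, gluing in polar coordinates. The new manifold is diffeomorphic to $M$. A closed geodesic of length at most $5L$ would be a closed geodesic either of the old metric or of $\tilde g$, so there is none. Klingenberg's lemma (see \cite[Chapter 5]{CE}) now gives $\inj\geq\min\{\pi/\sqrt\lambda,\,5L/2\}>2L$.
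\end{proof}

Finally, we remove most of the unit distances by a generic perturbation which keeps the equilateral set. This is a Riemannian counterpart of the sparseness theorem of \cite{ABS} for norms.

\begin{lem}\label{sparse_lem}
Let $L\geq2$, and let $(M,g)$ be either a closed $n$-manifold with $\sec<L^{-2}$ and $\inj>2L$, or $\R^n$ with a complete metric of negative curvature. Let $Q\subseteq M$ be a finite equilateral set with mutual distances 1. Then $M$ has a metric with the same properties, for which the points of $Q$ still have mutual distances 1 and the following holds. For every finite $W\subseteq M\setminus Q$, at most $3n|W|$ pairs at distance 1 in $W\cup Q$ have a point in $W$.
\end{lem}

\begin{proof}
Let $Z$ be the union of $Q$ and the unit segments which join its points. Choose smooth functions $\psi_j\geq0$ $(j\in\N)$ with compact supports in $M\setminus Z$ such that, for every $x\notin Z$ and every neighbourhood $U$ of $x$, some $\psi_j$ is supported in $U$ and is positive at $x$. Put
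\[
g_s=\exp\Big(2\sum_js_j\psi_j\Big)g,\qquad s\in[0,1]^\N.
\]
We multiply the $\psi_j$ by positive constants so small that the series converges uniformly in $s$, locally with all derivatives, and that every $g_s$ has the properties assumed for $g$. This is possible because $g_s\geq g$ is complete, the curvature conditions are strict and pointwise, and the injectivity radius of a closed manifold depends continuously on the metric in the $C^2$ topology \cite{Eh}. Since $g_s\geq g$ with equality on $Z$, the segments which form $Z$ remain minimizing and have length 1.

For each $g_s$, the squared distance from a point is strictly convex on the ball of radius 3 about it. Hence a point of $Z\setminus Q$ is at distance less than 1 from all points of $Q$, and then from all points of $Z$. Consequently, a unit segment which does not join two points of $Q$ has an endpoint outside $Z$.

Call a finite family of distinct unit segments \emph{admissible} if none of them joins two points of $Q$, and no two of them leave a common endpoint in opposite directions. The derivative with respect to $s_j$ of the distance between the endpoints of a unit segment $\sigma$ is $\int_\sigma\psi_j$. We claim that for an admissible family the sequences $(\int_\sigma\psi_j)_{j\in\N}$ are linearly independent.

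Suppose that $\sum_\sigma c_\sigma\int_\sigma\psi_j=0$ for all $j$, and that $c_{\sigma_0}\neq0$. Let $x\notin Z$ be an endpoint of $\sigma_0$. A small ball about $x$ misses $Z$, and each segment of the family which meets it does so in a radius or a diameter. Let $I$ be the radius contained in $\sigma_0$, and let $I'$ be the opposite radius. By admissibility, every other segment of the family contains both or neither of $I$ and $I'$. So the sum of the $c_\sigma$ over the segments containing $I$ differs from the corresponding sum for $I'$, and one of these sums is non-zero. Take a function $\psi_j$ which is positive at an interior point of that radius and has sufficiently small support. This gives a contradiction, and the claim is proved.

Fix a graph whose vertices are the points of $Q$ and $k$ further vertices, and which has $m>nk$ edges. Suppose that, for the metric $g_s$, a placement $x\in M^k$ of the further vertices turns the edges into an admissible family. By the claim, there is a set $J$ of $m$ indices such that the Jacobian of the $m$ edge lengths with respect to $(s_j)_{j\in J}$ is invertible. It remains invertible on an open neighbourhood $O$ of $(s,x)$ in $[0,1]^\N\times M^k$. Let $\Sigma\subseteq O$ be the set on which all edge lengths equal 1. If the $s_j$ with $j\notin J$ are fixed, then the part of $\Sigma$ over $(0,1)^J$ is a manifold of dimension $nk<m$, so its projection to $(0,1)^J$ is a null set. The projection of $\Sigma$ to $[0,1]^\N$ is $\sigma$-compact, and by Fubini's theorem it is null for the product measure. Countably many such neighbourhoods suffice, and there are countably many graphs. Hence we can choose $s$ so that, for every finite $W\subseteq M\setminus Q$, an admissible family with endpoints in $W\cup Q$ has at most $n|W|$ members.

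Now consider all unit segments with endpoints in $W\cup Q$ and with at least one endpoint in $W$. At each of its two endpoints, such a segment has at most one straight continuation. So these segments can be divided into three admissible families, and there are at most $3n|W|$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg_thm}]
By Lemma \ref{equi_lem} and a dilation, there is a complete metric of negative curvature on $\R^n$ with a set $Q$ of $6n+1$ points at mutual distances 1. For (ii), let $M$ be this manifold. For (i), apply Lemma \ref{close_lem} to a ball centred at a point of $Q$. The ball contains the unit segments between the points of $Q$, and they remain minimizing in $M$ because $\inj>1$. In both cases we then pass to the metric given by Lemma \ref{sparse_lem}. In case (i), the standard estimate $\conv\geq\frac12\min\{\pi L,\inj\}$ (see \cite[Chapter 5]{CE}) gives $\conv\geq L$.

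Every non-empty finite set $W\subseteq M\setminus Q$ contains a point which is at distance 1 from at most $6n$ points of $W\cup Q$. By induction on $|W|$, the identity of $Q$ therefore extends to a map $W\cup Q\to Q$ which takes different values at any two points at distance 1. By the compactness of $Q^M$, it extends to a map $\phi\colon M\to Q$ with the same property. If $d(x,y)=1$, then $\phi(x)$ and $\phi(y)$ are distinct points of $Q$, so $d(\phi(x),\phi(y))=1$. Thus $\phi$ preserves the distance 1 and takes exactly $6n+1$ values.
\end{proof}

Our proof of Theorem \ref{pos_thm} gives no numerical value for $\varepsilon_n$, and it would be interesting to find one. The maps in Theorem \ref{neg_thm} are obtained with the axiom of choice. We do not know whether measurable counterexamples with finite range exist.

\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\R^n$, \emph{Math. Z.} \textbf{230} (1999), 259--316.

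\bibitem{ABD} N. Alon, M. Buci\'c and J. Davies, Hadwiger--Nelson problem for typical norms, arXiv:2609.36220.

\bibitem{ABS} N. Alon, M. Buci\'c and L. Sauermann, Unit and distinct distances in typical norms, \emph{Geom. Funct. Anal.} \textbf{35} (2025), 1--42.

\bibitem{AC} M. T. Anderson and J. Cheeger, $C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below, \emph{J. Differential Geom.} \textbf{35} (1992), 265--281.

\bibitem{An} P. D. Andreev, A. D. Alexandrov's problem for Busemann non-positively curved spaces, arXiv:0805.1539.

\bibitem{BeQu} F. S. Beckman and D. A. Quarles, On isometries of Euclidean spaces, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 810--815.

\bibitem{Be} W. Benz, An elementary proof of the theorem of Beckman and Quarles, \emph{Elem. Math.} \textbf{42} (1987), 4--9.

\bibitem{Ber} V. N. Berestovskii, Isometries in Aleksandrov spaces of curvature bounded above, \emph{Illinois J. Math.} \textbf{46} (2002), 645--656.

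\bibitem{Br} P. Brass, On equilateral simplices in normed spaces, \emph{Beitr\"age Algebra Geom.} \textbf{40} (1999), 303--307.

\bibitem{CE} J. Cheeger and D. G. Ebin, \emph{Comparison Theorems in Riemannian Geometry}, North-Holland, 1975.

\bibitem{De} B. V. Dekster, Simplexes with prescribed edge lengths in Minkowski and Banach spaces, \emph{Acta Math. Hungar.} \textbf{86} (2000), 343--358.

\bibitem{Eh} P. E. Ehrlich, Continuity properties of the injectivity radius function, \emph{Compositio Math.} \textbf{29} (1974), 151--178.

\bibitem{Ge} Gy. P. Geh\'er, A contribution to the Aleksandrov conservative distance problem in two dimensions, arXiv:1505.00459.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{He} E. Hebey, \emph{Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities}, Courant Lecture Notes 5, 1999.

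\bibitem{Ja} A. J\'arai, \emph{Regularity Properties of Functional Equations in Several Variables}, Springer, 2005.

\bibitem{MS} M. Mainkar and B. Schmidt, Preserve one, preserve all, arXiv:1909.05276.

\bibitem{Mi} F. Mignot, Contr\^ole dans les in\'equations variationelles elliptiques, \emph{J. Funct. Anal.} \textbf{22} (1976), 130--185.

\bibitem{QLL} J. Qi, Q. Liu and Y. Li, On the Aleksandrov problem in finite-dimensional Banach spaces, arXiv:2612.46716.

\bibitem{Ty} A. Tyszka, Discrete versions of the Beckman--Quarles theorem, \emph{Aequationes Math.} \textbf{59} (2000), 124--133.

\end{thebibliography}

\end{document}
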